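# Interacting Hopf Algebras beyond Principal Ideal Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present by generators and equations the PROP of linear relations over an arbitrary regular ring $R$. Besides the Hopf algebra laws and five equations without scalars, one axiom scheme suffices. It concerns exact sequences $R^5\to R^3\to R$, whatever the ring and its dimension, and these ranks are optimal. The proof rests on a criterion, valid over every commutative coherent ring, that determines exactly which families of exact sequences give a complete theory.

## 1. Introduction

We axiomatise linear relations over rings of any dimension, with axioms whose shape does not depend on the ring.

Bonchi, Sobociński and Zanasi [4] associate with a principal ideal domain (PID) $R$ the theory $\mathbb{IH}_R$ of interacting Hopf algebras. Their main theorem identifies it with the PROP $\mathbb{SV}_{\mathsf k}$ of linear relations over the field of fractions $\mathsf k$. Thus finitely many axiom schemes account for linear systems of every size. The result has two limitations. Passing to $\mathsf k$ forgets divisibility in $R$, and the hypothesis excludes rings as basic as $\mathbb Z[t]$, $\mathbb R[s,t]$ and $\mathbb Z[\sqrt{-5}]$.

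We study the finer PROP $\mathbb{LR}_R$, whose arrows $n\to m$ are the finitely generated submodules of $R^n\times R^m$. Hermite normal forms are no longer available, and free resolutions grow longer with the dimension of $R$. One might therefore expect the axioms to grow as well. Our main result is that they need not.

We start from a theory $\mathbb{LS}_R$ of linear systems, which adds five equations to those of Hopf algebras. Each exact sequence $R^a\xrightarrow{B}R^b\xrightarrow{A}R^c$ gives an *exactness axiom*, stating that $B$ parametrises the solutions of $Av=0$. We prove the following.

* Over a coherent ring, a set of exactness axioms presents $\mathbb{LR}_R$ if and only if it detects flatness and its cokernels, together with $R$, generate the Grothendieck group (Theorem 4.2).
* Over every regular ring, the axioms with $(a,b,c)=(5,3,1)$ present $\mathbb{LR}_R$. The same holds over every Noetherian ring satisfying Serre's conditions $(R_3)$ and $(S_4)$ (Theorem 5.1).
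* These ranks cannot be lowered over any regular ring of dimension at least four. Without a hypothesis on singularities there is no uniform bound on the size of axioms of any kind (Section 5.3).

Transposing the axioms gives a presentation of the PROP $\mathbb{BH}_U$ of behaviours with values in an injective cogenerator $U$. For a domain, the two theories fit in a pushout whose last corner is the PROP characterised in [4].

$$
\begin{array}{ccc}
\mathbb{LS}_R&\longrightarrow&\mathbb{LR}_R\\
\downarrow&&\downarrow\\
\mathbb{BH}_U&\longrightarrow&\mathbb{SV}_{\mathsf k}
\end{array}\tag{Sq}
$$

**Applications and related work.** Baez and Erbele [2] independently presented linear relations over a field. Later calculi for affine [3], Lagrangian [7] and quadratic [19] relations enlarge the class of relations, with scalars in a field.

The closest results to ours are those of Fong, Sobociński and Rapisarda [10], who axiomatise behaviours over the PID $F[s,s^{-1}]$, and of Fong and Zanasi [12]. The latter present relations and corelations in suitable categories, including abelian ones, using all arrows as generators and pullback and pushout squares as equations. Their application to PROPs of matrices assumes a PID. Theorems 5.1 and 6.1 replace PIDs by all regular rings. In particular they give a complete calculus for signal flow graphs with any number of shift operators, and for linear partial differential equations with constant coefficients.

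Several ingredients are borrowed. Our normal forms are the positive primitive formulas of the model theory of modules [17], and their treatment of constraints resembles the conditioning construction of Stein and Staton [18]. Section 4 uses the Eklof–Trlifaj construction [9] and Thomason's argument on dense subcategories [20], adapted to exact categories by Matsui [13]. The ranks $5,3,1$ come from Bruns's theorem on three-generated ideals [5]. That theorem preserves the tail of a resolution, whereas an axiom sees only its beginning. We bridge this gap with a flatness test (Proposition 5.2), which appears to be new. Over general rings, tests on boundedly generated ideals are known to be weaker than flatness [1].

**Synopsis.** Section 2 fixes notation. Section 3 introduces $\mathbb{LS}_R$. Section 4 proves the criterion for coherent rings, and Section 5 the main theorem and its sharpness. Section 6 constructs (Sq), and Section 7 gives examples. Two auxiliary proofs are in the appendices.

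## 2. Background

**Notation.** Rings are commutative with unit, and regular rings are Noetherian. We write $c\,;d$ for "$c$ then $d$", $\oplus$ for the monoidal product, and $c^{\oplus n}$ for the product of $n$ copies of $c$. The juxtaposition of two matrices is $[A\ B]$. We use standard facts on depth, regular sequences and Koszul homology from [6, Ch. 1–2] and [14].

### 2.1. PROPs

A PROP is a strict symmetric monoidal category whose objects are the natural numbers, with addition as product. Arrows of a PROP given by generators and equations are called *circuits*.

The arrows $n\to m$ of $\mathsf{Mat}\,R$ are the $m\times n$ matrices. This PROP is presented by the theory $\mathbb{HA}_R$, with generators

$$\Delta:1\to2,\qquad \varepsilon:1\to0,\qquad \mu:2\to1,\qquad \eta:0\to1,\qquad k:1\to1\quad(k\in R).$$

They stand for copying, discarding, addition, zero and multiplication by $k$. The equations are (A1)–(A18) of [4]: the first four generators form a bicommutative bialgebra, on which $R$ acts by bialgebra endomorphisms. The isomorphism $\mathbb{HA}_R\cong\mathsf{Mat}\,R$ holds over any ring [11, §5.4], and we treat it as an identification.

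### 2.2. Modules and relations

For an $R$-module $M$, let $\mathsf{Rel}_M$ be the PROP whose arrows $n\to m$ are the submodules of $M^n\times M^m$, composed as relations.

The ring $R$ is *coherent* if every matrix has a finitely generated kernel. This is exactly the condition for the finitely generated relations to form a sub-PROP $\mathbb{LR}_R$ of $\mathsf{Rel}_R$. The finitely presented modules then form an abelian category. Its Grothendieck group $G_0(R)$ has a generator $[N]$ for each such module, and a relation $[N]=[N']+[N'']$ for each exact sequence $0\to N'\to N\to N''\to0$.

Put $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. If $R$ is coherent and $N$ is finitely presented, resolving $N$ by finitely generated free modules gives

$$\operatorname{Tor}_1(N,M^+)\cong\operatorname{Ext}^1(N,M)^+.\tag{1}$$

## 3. Hopf Algebras with Constraints: the Theory of Linear Systems

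The signature of [4] contains the mirror images of all generators of $\mathbb{HA}_R$. We only need those of $\varepsilon$ and $\eta$.

**Definition 3.1.** The PROP $\mathbb{LS}_R$ is obtained from $\mathbb{HA}_R$ by adding generators $e:0\to1$ and $z:1\to0$ and the equations

$$
\begin{aligned}
&\text{(L1)}\quad e\,;\varepsilon=\mathrm{id}_0, &&\text{(L2)}\quad \eta\,;z=\mathrm{id}_0,\\
&\text{(L3)}\quad (\mathrm{id}_1\oplus e)\,;\mu=\varepsilon\,;e,\qquad &&\text{(L4)}\quad \Delta\,;(\mathrm{id}_1\oplus z)=z\,;\eta,\\
&\text{(L5)}\quad e\,;z=\mathrm{id}_0.
\end{aligned}
$$

Every module $M$ gives a PROP morphism $[\![-]\!]_M:\mathbb{LS}_R\to\mathsf{Rel}_M$. A matrix denotes its graph, $e$ outputs an arbitrary element, and $z$ requires its input to be zero.

Let $x$ be a list of $n$ *input* variables and $y$ a list of $p$ *hidden* variables. Let $u$ and $w$ be lists of $m$ and $q$ linear forms in $(x,y)$, called *outputs* and *constraints*. If $X$ is the matrix of $(u,w)$, we put

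$$\langle u\mid w\rangle_y=(\mathrm{id}_n\oplus e^{\oplus p})\,;X\,;(\mathrm{id}_m\oplus z^{\oplus q}):n\to m.$$

Such a circuit is a *system*. It denotes $\{(x,u(x,y)) : w(x,y)=0\}$. By naturality of the symmetry, the order of the hidden variables and of the constraints is irrelevant.

**Lemma 3.2.** *Every circuit of $\mathbb{LS}_R$ equals a system.*

*Proof.* Generators and symmetries are systems, and systems are closed under $\oplus$. Sliding each $e$ to the left and each $z$ to the right, and multiplying the matrices in between, gives

$$\langle u\mid w\rangle_y\,;\langle u'\mid w'\rangle_{y'}=\langle u'(u,y')\mid w,\ w'(u,y')\rangle_{y,y'}.\tag{2}$$

So systems are also closed under composition. ∎

The next lemma is proved in Appendix A.

**Lemma 3.3.** *The following operations do not change a system as an arrow of $\mathbb{LS}_R$.*

* (D1) *Deleting a hidden variable that does not occur.*
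* (D2) *Deleting a constraint that is the zero form.*
* (D3) *Replacing a hidden variable $y_i$ throughout by $y_i+\ell$, where $\ell$ is a linear form in the other variables.*
* (D4) *Adding multiples of one constraint to the outputs and to the other constraints.*
* (D5) *Deleting a hidden variable $y_i$ together with a constraint $y_i$, if $y_i$ occurs nowhere else.*

For matrices $A:b\to c$ and $B:a\to b$, define circuits of type $0\to b$ by

$$\mathsf{Ker}(A)=\langle v\mid Av\rangle_v,\qquad \mathsf{Im}(B)=\langle By\mid\ \rangle_y=e^{\oplus a}\,;B.$$

**Lemma 3.4.** *If $\operatorname{im}B=\operatorname{im}B'$ in $R^b$, then $\mathsf{Im}(B)=\mathsf{Im}(B')$ in $\mathbb{LS}_R$.*

*Proof.* Write $B'=BK$. By (D1) and (D3),
$$\mathsf{Im}(B)=\langle By\mid\ \rangle_{y,y'}=\langle By+BKy'\mid\ \rangle_{y,y'}=\mathsf{Im}([B\ B']).$$
The same argument applies to $B'$. ∎

For $c:n\to m$, let $\widehat c=\langle x,x\mid\ \rangle_x\,;(\mathrm{id}_n\oplus c):0\to n+m$. The circuits $c$ and $\widehat c$ denote the same subset of $M^{n+m}$.

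**Lemma 3.5.** *In any quotient of $\mathbb{LS}_R$, if $c,d:n\to m$ and $\widehat c=\widehat d$, then $c=d$.*

*Proof.* Let $c=\langle u\mid w\rangle_y$, and let $\gamma=\langle\ \mid x'-x\rangle:2n\to0$. By (2), (D3), (D4) and (D5),

$$
\begin{aligned}
(\mathrm{id}_n\oplus\widehat c)\,;(\gamma\oplus\mathrm{id}_m)
&=\langle u(x',y)\mid w(x',y),\ x'-x\rangle_{x',y}\\
&=\langle u(x'+x,y)\mid w(x'+x,y),\ x'\rangle_{x',y}\\
&=\langle u(x,y)\mid w(x,y),\ x'\rangle_{x',y}=c.
\end{aligned}
$$

So $c$ is recovered from $\widehat c$ by a fixed context. ∎

## 4. Exactness Axioms I: Linear Relations over a Coherent Ring

In this section $R$ is coherent.

**Definition 4.1.** An *exact pair of size $(a,b,c)$* is an exact sequence $R^a\xrightarrow{B}R^b\xrightarrow{A}R^c$. Its *cokernel* is $\operatorname{coker}A$, and its *exactness axiom* is

$$\mathsf{Ker}(A)=\mathsf{Im}(B).\tag{Ex}$$

For a set $E$ of exact pairs, $\mathbb{LS}_R/E$ is the quotient of $\mathbb{LS}_R$ by their exactness axioms.

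An exact pair is the beginning of a free resolution. Hence

$$\text{(Ex) holds in }\mathsf{Rel}_M\iff\operatorname{Tor}_1(\operatorname{coker}A,M)=0.\tag{3}$$

In particular there is a morphism $[\![-]\!]_R:\mathbb{LS}_R/E\to\mathbb{LR}_R$. It is full, since $\langle Qy\mid x-Py\rangle_y$ denotes the relation $\{(Py,Qy)\}$. We call $E$ *complete* if this morphism is an isomorphism.

**Theorem 4.2.** *A set $E$ of exact pairs is complete if and only if both of the following hold.*

* (F) *If $\operatorname{Tor}_1(N,M)=0$ for every cokernel $N$ of a pair in $E$, then $M$ is flat.*
* (G) *The classes of these cokernels, together with $[R]$, generate $G_0(R)$.*

In (F), the module $M$ need not be finitely generated. We first translate completeness into a property of modules, and then prove the two implications.

### 4.1. Solvable modules

Fix $E$. Call a circuit an *image* if it equals some $\mathsf{Im}(B)$ in $\mathbb{LS}_R/E$. Images are closed under $\oplus$ and under postcomposition with matrices. Call a matrix $A$ *solvable* if $\mathsf{Ker}(A)$ is an image. By soundness, $\mathsf{Ker}(A)=\mathsf{Im}(B)$ forces $\ker A=\operatorname{im}B$.

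**Lemma 4.3.** *If every matrix is solvable, then $E$ is complete.*

*Proof.* Every circuit with domain $0$ has the form $\langle Cv\mid Av\rangle_v=\mathsf{Ker}(A)\,;C$, so it is an image. If $[\![c]\!]_R=[\![d]\!]_R$, then $\widehat c$ and $\widehat d$ are images denoting the same submodule. Apply Lemmas 3.4 and 3.5. ∎

**Lemma 4.4.** *Solvability of $A$ depends only on the isomorphism class of $\operatorname{coker}A$.*

*Proof.* We follow Fitting's comparison of two presentations. For matrices $K$ and $L$ of suitable sizes, Lemma 3.3 gives

$$\mathsf{Ker}([A\ \ AK])=\langle v-Kv',\,v'\mid Av\rangle_{v,v'},\qquad
\mathsf{Ker}\begin{pmatrix}A&-L\\0&I\end{pmatrix}=\langle v,\,0\mid Av\rangle_v .$$

Both circuits are images if $\mathsf{Ker}(A)$ is one. Conversely, each yields $\mathsf{Ker}(A)$ after postcomposition with a matrix, using (D1) in the first case. So each of the two matrices is solvable exactly when $A$ is.

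If $\operatorname{im}A=\operatorname{im}A'$, the first identity compares both $A$ and $A'$ with $[A\ A']$. Solvability therefore depends only on the surjection $\pi:R^c\to N$ with kernel $\operatorname{im}A$.

Let $\pi':R^{c'}\to N$ be another surjection, and write $\pi'=\pi L$. The columns of the second matrix generate the kernel of $[\pi\ \pi']$. So $\pi$ is solvable exactly when $[\pi\ \pi']$ is, and by symmetry the same holds for $\pi'$. ∎

We may thus speak of *solvable modules*. The modules $0$ and $R$ are solvable, the latter by (L2). So are the cokernels of the pairs in $E$.

**Lemma 4.5.**

1. *An extension of two solvable modules is solvable.*
2. *If $N\oplus N'$ and $N'$ are solvable, so is $N$.*

*Proof.* (1) Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ and $N''$ presented by $A'$ and $A''$. Suppose $\mathsf{Ker}(A')=\mathsf{Im}(B')$ and $\mathsf{Ker}(A'')=\mathsf{Im}(B'')$. By the horseshoe lemma, $N$ is presented by a matrix

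$$A=\begin{pmatrix}A'&X\\0&A''\end{pmatrix}.$$

Since $A''B''=0$, the columns of $XB''$ represent elements of $N'$ that vanish in $N$. They therefore vanish in $N'$, so $XB''=A'Y$ for some $Y$. Now

$$
\begin{aligned}
\mathsf{Ker}(A)&=\langle v',\,v''\mid A'v'+Xv'',\ A''v''\rangle_{v',v''}\\
&=\langle v',\,B''t\mid A'(v'+Yt)\rangle_{v',t}\\
&=\langle v'-Yt,\,B''t\mid A'v'\rangle_{v',t}\\
&=\langle B's-Yt,\,B''t\mid\ \rangle_{s,t}.
\end{aligned}
$$

In the second line we factor out $\mathsf{Ker}(A'')$ using (2) and replace it by $\mathsf{Im}(B'')$. The third line is (D3). The fourth treats $A'$ as the second treats $A''$.

(2) Let $A$ and $A'$ present $N$ and $N'$. The circuit $\mathsf{Ker}(A\oplus A')=\mathsf{Ker}(A)\oplus\mathsf{Im}(B')$ is an image. Postcompose the outputs of the second factor with copies of $\varepsilon$. Since $0$ is terminal in $\mathsf{Mat}\,R$, that factor becomes a product of copies of $e\,;\varepsilon$, and it disappears by (L1). Hence $\mathsf{Ker}(A)$ is an image. ∎

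### 4.2. Sufficiency

**Lemma 4.6.** *If (F) holds, every finitely presented module is a direct summand of a solvable module.*

*Proof.* Write the given module as $N=F/K$, and the cokernels of the pairs in $E$ as $N_\alpha=F_\alpha/K_\alpha$. Here $F$ and $F_\alpha$ are free, and all modules are finitely presented.

Following [9], build a chain $K=M_0\subseteq M_1\subseteq\cdots$. The module $M_{n+1}$ is the pushout that attaches to $M_n$ one copy of $F_\alpha$ along every map $f:K_\alpha\to M_n$, for every $\alpha$. Thus $M_{n+1}/M_n=\bigoplus_{(\alpha,f)}N_\alpha$. Let $M$ be the union of the chain.

Every map $K_\alpha\to M$ lands in some $M_n$, and so extends to $F_\alpha$. Hence $\operatorname{Ext}^1(N_\alpha,M)=0$ for all $\alpha$. By (1) and (F), $M^+$ is flat. By (1) again, $\operatorname{Ext}^1(N,M)=0$. So the inclusion $K\subseteq M$ extends to a map $g:F\to M$.

We claim that every finite subset of $M_n$ lies in a module $K'$ with $K\subseteq K'\subseteq M_n$ and $K'/K$ solvable. For $n=0$ take $K'=K$. A finite subset of $M_{n+1}$ involves finitely many elements of $M_n$ and finitely many attached copies $F_{\alpha_j}$, with attaching maps $f_j$. By induction, choose a module $K''\subseteq M_n$ as in the claim, containing those elements and the images of the $f_j$. Let $K'$ be the sum of $K''$ and the images of the $F_{\alpha_j}$. Then $K'\cap M_n=K''$, so $K'/K''\cong\bigoplus_jN_{\alpha_j}$. Lemma 4.5(1) proves the claim.

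Choose such a $K'$ containing $g(F)$, and put
$$P=(F\oplus K')/\{(x,-x):x\in K\}.$$
There is an exact sequence $0\to F\to P\to K'/K\to0$, so $P$ is solvable. The automorphism $(u,w)\mapsto(u,w+g(u))$ of $F\oplus K'$ shows that $P\cong N\oplus K'$. ∎

*Proof of Theorem 4.2, sufficiency.* We use Thomason's argument [20]. Identify finitely presented modules $N$ and $N'$ when $N\oplus S\cong N'\oplus S'$ for some solvable $S,S'$. The classes form a commutative monoid $H$ under $\oplus$. By Lemma 4.6, $H$ is a group. By Lemma 4.5(2), a module has class zero exactly when it is solvable.

Let $0\to N_1\to N_2\to N_3\to0$ be exact. Choose $N_1'$ and $N_3'$ such that $N_1\oplus N_1'$ and $N_3\oplus N_3'$ are solvable. Then $N_2\oplus N_1'\oplus N_3'$ is an extension of these two modules, so it is solvable. Hence the class of $N_2$ in $H$ is the sum of the classes of $N_1$ and $N_3$.

We obtain a surjective homomorphism $G_0(R)\to H$. It kills the generators given by (G), so $H=0$. Every matrix is therefore solvable, and Lemma 4.3 applies. ∎

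### 4.3. Necessity

*Proof of Theorem 4.2, necessity.* If $E$ is complete, the axiom of every exact pair is derivable from $E$. A module that satisfies the axioms of $E$ then satisfies all exactness axioms, so it is flat by (3). This is (F).

For (G), let $G$ be the quotient of $G_0(R)$ by the classes listed there. Consider the PROP of isomorphism classes of spans $R^n\leftarrow X\to R^m$ with $X$ finitely presented, composed by pullback. Identify two spans if they have the same image in $R^n\times R^m$ and their apexes have the same class in $G$.

This identification is clearly compatible with $\oplus$. It is also compatible with composition. Indeed, the image of a composite is the composite of the images, and
$$[X\times_{R^m}Y]=[X]+[Y]-[\operatorname{im}(X\oplus Y\to R^m)],$$
where the last term depends only on the images of the two spans.

Interpret $\mathbb{LS}_R$ in the quotient PROP. Send a matrix to its graph, $e$ to $0\leftarrow R\xrightarrow{\mathrm{id}}R$, and $z$ to $R\leftarrow0\to0$. Equations (L1)–(L5) hold, because in each case the two sides have free apexes and equal images.

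The apex of $\mathsf{Im}(B)$ is free. The apex of $\mathsf{Ker}(A)$ is $\ker A$, whose class in $G$ equals $[\operatorname{coker}A]$. So the axiom of an exact pair holds precisely when its cokernel vanishes in $G$. This is the case for the pairs in $E$, hence for all pairs. Thus $G=0$. ∎

**Corollary 4.7.** *Over any coherent ring, the exact pairs with $c=1$ form a complete set.*

*Proof.* Their cokernels are the modules $R/I$ with $I$ finitely generated. These detect flatness, and every finitely presented module has a finite filtration by them. ∎

**Remark 4.8.** Condition (G) does not follow from (F). Let $R$ be a Dedekind domain, and let $E$ consist of the pairs $0\to R\xrightarrow{l}R$ with $l\ne0$. Torsion-free modules are flat, so (F) holds. But $[R/l]=0$ in $G_0(R)\cong\mathbb Z\oplus\operatorname{Cl}(R)$. Hence these axioms are complete exactly when $R$ is a PID.

## 5. Exactness Axioms II: Linear Relations over a Regular Ring

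Corollary 4.7 uses axioms of unbounded size. We now reduce them to one scheme, for Noetherian rings such that

$$R_{\mathfrak p}\text{ is regular whenever }\operatorname{depth}R_{\mathfrak p}\le3.\tag{$*$}$$

Equivalently, $R_{\mathfrak p}$ is regular when $\operatorname{ht}\mathfrak p\le3$, and $\operatorname{depth}R_{\mathfrak p}\ge\min(4,\operatorname{ht}\mathfrak p)$ for all $\mathfrak p$. These are Serre's conditions $(R_3)$ and $(S_4)$. They hold for all regular rings, and for Cohen–Macaulay rings that are singular only in codimension at least four.

**Theorem 5.1.** *Let $R$ be a Noetherian ring satisfying $(*)$. Then $\mathbb{LR}_R$ is presented by the equations of $\mathbb{HA}_R$, equations (L1)–(L5), and the scheme*

$$\mathsf{Ker}(A)=\mathsf{Im}(B)\qquad\text{for }R^5\xrightarrow{B}R^3\xrightarrow{A}R\text{ exact.}$$

Call a module *small* if it is the cokernel of an exact pair of size $(5,3,1)$. The zero module is small. So is $R/(x_1,\dots,x_n)$ for a regular sequence of length $0\le n\le3$. To see this, pad the row $(x_1,\dots,x_n)$ with zeros. Its kernel is then generated by $\binom n2$ Koszul relations and $3-n$ basis vectors, and we complete $B$ with zero columns.

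By Theorem 4.2, it suffices to prove the following.

**Proposition 5.2.** *Let $R$ be a Noetherian ring satisfying $(*)$.*

1. *The small modules generate $G_0(R)$.*
2. *If $\operatorname{Tor}_1(N,M)=0$ for all small $N$, then $M$ is flat.*

By Serre's criterion $R$ is normal, hence a finite product of domains. A small module over one factor is small over $R$: on the other factors, use a pair with zero cokernel. Flatness, $\operatorname{Tor}$ and $G_0$ are all computed factor by factor. We may therefore assume in Sections 5.1 and 5.2 that $R$ is a domain.

### 5.1. Constructing small modules

This subsection is Bruns's construction [5]. We include the proof because we need its exact form.

For $1\le k\le3$, say that a finitely generated module $Z$ *satisfies $(S_k)$* if $\operatorname{depth}Z_{\mathfrak p}\ge\min(k,\operatorname{ht}\mathfrak p)$ for all $\mathfrak p$. Such a module is torsion-free. By $(*)$ and the Auslander–Buchsbaum formula, it is free at all primes of height at most $k$. By the depth lemma, every third syzygy satisfies $(S_3)$.

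**Lemma 5.3.** *Let $Z$ satisfy $(S_k)$ and have rank greater than $k$, and let $\pi:R^n\to Z$ be surjective. There is a member $u$ of a basis of $R^n$ such that $R\pi(u)\cong R$ and $Z/R\pi(u)$ satisfies $(S_k)$.*

*Proof.* By Appendix B, we can choose $u$ with $\pi(u)\notin\mathfrak pZ_{\mathfrak p}$ whenever $\operatorname{ht}\mathfrak p\le k$. Taking $\mathfrak p=0$ gives $R\pi(u)\cong R$. At primes of height at most $k$ the quotient is free. At the other primes $\operatorname{depth}R_{\mathfrak p}\ge k+1$, so the quotient has depth at least $\min(\operatorname{depth}R_{\mathfrak p}-1,\operatorname{depth}Z_{\mathfrak p})\ge k$. ∎

**Lemma 5.4.** *Let $k\in\{2,3\}$, and let $Z$ satisfy $(S_k)$ and have rank $k$. There is an exact sequence $0\to Z\to R^{2k-1}\to Z'\to0$ in which $Z'$ satisfies $(S_{k-1})$ and has rank $k-1$.*

*Proof.* Choose $n\ge2k-1$ generators of $\operatorname{Hom}(Z,R)$. They define an injection $Z\to R^n$, which splits at every prime where $Z$ is free. Its cokernel $Z'$ is thus free at primes of height at most $k$. At the other primes it has depth at least $k-1$. So $Z'$ satisfies $(S_{k-1})$ and has rank $n-k$.

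If $n>2k-1$, apply Lemma 5.3 to $\pi:R^n\to Z'$. Since $Ru\cap Z=0$, we get an exact sequence $0\to Z\to R^n/Ru\to Z'/R\pi(u)\to0$ of the same kind, with $n$ lowered by one. Repeat until $n=2k-1$. ∎

**Lemma 5.5.** *For every finitely generated module $N$ there are exact sequences*

$$0\to Z\to F_2\to F_1\to F_0\to N\to0,$$
$$0\to Z/L\to R^5\to R^3\to R\to N'\to0,$$

*where the $F_i$ and the submodule $L\subseteq Z$ are finitely generated and free.*

*Proof.* Take the first sequence from a free resolution, enlarging $F_2$ so that $Z$ has rank at least $3$. Repeated use of Lemma 5.3 gives a quotient $Z/L$ of rank $3$ satisfying $(S_3)$. The module $L$ is an iterated extension of copies of $R$, so it is free.

Apply Lemma 5.4 to $Z/L$ with $k=3$, and then to the resulting cokernel with $k=2$. The last cokernel is torsion-free of rank one, so it embeds in $R$. Splicing gives the second sequence. ∎

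*Proof of Proposition 5.2(1).* In Lemma 5.5 we have $[N]=-[Z]=-[Z/L]=[N']$ modulo $[R]$. Both $N'$ and $R$ are small. ∎

### 5.2. Detecting flatness

Lemma 5.5 relates the third syzygies of $N$ and $N'$. To compare their first Tor modules, we extend that relation to a chain map and examine its cone.

**Lemma 5.6.** *Suppose that $\operatorname{Tor}_1(-,M)$ vanishes on small modules and on finitely generated modules of projective dimension at most $3$. Then it vanishes on every finitely generated $N$ with $\operatorname{Ext}^i(N,R)=0$ for $i=1,2,3$.*

*Proof.* Take the sequences of Lemma 5.5. Write $G_2,G_1,G_0$ for $R^5,R^3,R$, and $d$ for all differentials.

Since $\operatorname{Ext}^3(N,R)=0$, the map $Z\to Z/L\subseteq G_2$ extends to $\varphi_2:F_2\to G_2$. The vanishing of $\operatorname{Ext}^2(N,R)$ and $\operatorname{Ext}^1(N,R)$ then gives, in turn, maps $\varphi_1:F_1\to G_1$ and $\varphi_0:F_0\to G_0$ commuting with $d$. Consider the complex

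$$0\to L\to F_2\xrightarrow{\ \alpha\ }F_1\oplus G_2\xrightarrow{\ \beta\ }F_0\oplus G_1,\tag{4}$$

where $\alpha(u)=(du,\varphi_2u)$ and $\beta(v,w)=(dv,\varphi_1v-dw)$.

This complex is exact. First, $\ker\alpha=\{u\in Z:\varphi_2u=0\}=L$. Next, if $\beta(v,w)=0$, then $v=du$ for some $u$, and $d(w-\varphi_2u)=0$. Hence $w-\varphi_2u=\varphi_2u'$ with $u'\in Z$, and $(v,w)=\alpha(u+u')$.

So $\operatorname{coker}\beta$ has projective dimension at most $3$. By hypothesis, (4) stays exact at $F_1\oplus G_2$ after tensoring with $M$.

Now let $v\in F_1\otimes M$ satisfy $dv=0$. Then $d\varphi_1v=\varphi_0dv=0$. As $N'$ is small, $\varphi_1v=dw$ for some $w\in G_2\otimes M$. Thus $\beta(v,w)=0$, so $(v,w)=\alpha(u)$ for some $u\in F_2\otimes M$. In particular $v=du$. ∎

The second hypothesis of Lemma 5.6 will come from a variant of the acyclicity lemma [16]. A module is *$\mathfrak p$-torsion* if each of its elements is killed by a power of $\mathfrak p$. No element of $\mathfrak p$ acts injectively on a nonzero $\mathfrak p$-torsion module.

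**Lemma 5.7.** *Let $M$ be an $R_{\mathfrak p}$-module such that $\operatorname{Tor}_i(N,M)$ is $\mathfrak p$-torsion for all $N$ and all $i\ge1$. Let $x_1,\dots,x_n\in\mathfrak p$ be an $R$-regular sequence with $\operatorname{Tor}_1(R/(x_1,\dots,x_j),M)=0$ for all $j\le n$. If $\operatorname{pd}_{R_{\mathfrak p}}C_{\mathfrak p}\le n$, then $\operatorname{Tor}_s(C,M)=0$ for all $s\ge1$.*

*Proof.* Put $M_j=M/(x_1,\dots,x_j)M$. The Koszul homology module
$$H_1(x_1,\dots,x_j;M)=\operatorname{Tor}_1(R/(x_1,\dots,x_j),M)$$
maps onto the kernel of $x_j$ on $M_{j-1}$. So there are exact sequences

$$0\to M_{j-1}\xrightarrow{x_j}M_{j-1}\to M_j\to0 .$$

By the long exact sequences and induction on $j$, the module $\operatorname{Tor}_i(C,M_j)$ is $\mathfrak p$-torsion for $i>j$.

Moreover, $\operatorname{Tor}_{s+j}(C,M_j)$ maps onto the kernel of $x_j$ on $\operatorname{Tor}_{s+j-1}(C,M_{j-1})$. If the latter module is nonzero, so is that kernel. Thus $\operatorname{Tor}_s(C,M)\ne0$ would imply $\operatorname{Tor}_{s+n}(C,M_n)\ne0$. Since $M_n$ is an $R_{\mathfrak p}$-module, this contradicts $\operatorname{pd}C_{\mathfrak p}\le n$. ∎

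*Proof of Proposition 5.2(2).* Suppose that $M$ is not flat. Choose a prime $\mathfrak p$ minimal such that $M_{\mathfrak p}$ is not flat, and replace $M$ by $M_{\mathfrak p}$. The hypothesis is preserved, because Tor commutes with localisation.

For $i\ge1$, each $\operatorname{Tor}_i(N,M)$ is an $R_{\mathfrak p}$-module that vanishes at all primes strictly contained in $\mathfrak p$. It is therefore $\mathfrak p$-torsion. Let $h=\operatorname{ht}\mathfrak p$. By $(*)$,

$$\operatorname{grade}\mathfrak p=\min_{\mathfrak q\supseteq\mathfrak p}\operatorname{depth}R_{\mathfrak q}\ge\min(4,h).$$

*Case $h\le3$.* The prime $\mathfrak p$ contains a regular sequence of length $h$, and the quotients by its initial segments are small. The ring $R_{\mathfrak p}$ is regular, of global dimension $h$. So Lemma 5.7 applies to every $C$, and $M$ is flat. This is a contradiction.

*Case $h\ge4$.* Choose a regular sequence $x_1,\dots,x_4$ in $\mathfrak p$, generating an ideal $J$. Lemma 5.7 with $n=3$ shows that $M$ satisfies the hypotheses of Lemma 5.6.

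A finitely generated $R/J$-module $N$ has $\operatorname{Ext}^i_R(N,R)=0$ for $i<4$, because its annihilator contains a regular sequence of length four. Hence $\operatorname{Tor}_1(N,M)=0$. This applies to $N=R/J$, so Lemma 5.7 with $n=4$ gives $\operatorname{Tor}_i(R/J,M)=0$ for all $i\geq1$. Dimension shifting along free $R/J$-modules now yields

$$\operatorname{Tor}_i^R(N,M)=0\quad\text{for all }i\ge1\text{ and all finitely generated }R/J\text{-modules }N.\tag{5}$$

As $M$ is not flat, there is a prime $\mathfrak q$ such that $\operatorname{Tor}_i(R/\mathfrak q,M)\ne0$ for some $i\ge1$. Choose $\mathfrak q$ maximal with this property. By (5), some $x\in J$ lies outside $\mathfrak q$.

The module $R/(\mathfrak q+xR)$ has a finite filtration by modules $R/\mathfrak q'$ with $\mathfrak q'\supsetneq\mathfrak q$ prime. So $\operatorname{Tor}_{i+1}(R/(\mathfrak q+xR),M)=0$. It follows that $x\in\mathfrak p$ acts injectively on the nonzero $\mathfrak p$-torsion module $\operatorname{Tor}_i(R/\mathfrak q,M)$. This is again a contradiction. ∎

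Theorem 5.1 is now proved.

### 5.3. Sharpness

**Proposition 5.8.** *Let $R$ be regular of dimension at least $4$. Every complete set of exact pairs contains a pair of size $(a,b,c)$ with $a\ge5$, $b\ge3$ and $c\ge1$.*

*Proof.* Let $\mathfrak p$ have height $4$. Put $S=R_{\mathfrak p}$, and let $M$ be a third syzygy over $S$ of the residue field $\kappa$. Then $M$ is not flat. By (F), some pair in the set has a cokernel $N$ with
$$\operatorname{Tor}_4^S(N_{\mathfrak p},\kappa)=\operatorname{Tor}_1^R(N,M)\ne0.$$

Localise this pair at $\mathfrak p$. The modules $Z_1=\operatorname{im}A$, $Z_2=\ker A$ and $Z_3=\ker B$ have projective dimensions $3$, $2$ and $1$. Their ranks $r_i$ satisfy $c\ge r_1$, $b=r_1+r_2$ and $a=r_2+r_3$.

Clearly $r_1\ge1$. The module $Z_2$ is reflexive and not free, and $S$ is factorial, so $r_2\ge2$.

Finally, $Z_3$ has a minimal resolution $0\to S^n\to S^{n+r_3}\to Z_3\to0$ with $n\ge1$, and it is free at all nonmaximal primes. The maximal minors of this matrix therefore generate an ideal of height $4$. By the determinantal bound [14, Thm. 13.10], a proper ideal generated by the maximal minors of an $(n+r_3)\times n$ matrix has height at most $r_3+1$. So $r_3\ge3$. ∎

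The next result concerns arbitrary equations in our signature.

**Proposition 5.9.** *Let $R=\mathbb F_2[t_1,\dots,t_n]/(t_1,\dots,t_n)^2$ with $n\ge1$. Every sound and complete set of equations for $[\![-]\!]_R$ contains an equation with at least $n$ distinct scalars.*

*Proof.* Consider an equation valid on $R$ with fewer than $n$ scalars. They lie in a subring $S=\mathbb F_2\oplus W$, where $W$ is a proper subspace of the maximal ideal. As an $S$-module, $R$ is the direct sum of $S$ and of $n-\dim W$ copies of the residue field $\mathbb F_2$.

The semantics of circuits over $S$ commutes with direct sums of $S$-modules. So the equation is also valid on $\mathbb F_2$. But $\mathbb F_2$ is not flat over $R$, and by (3) it violates some exactness axiom. Equations with fewer than $n$ scalars cannot derive that axiom. ∎

We do not know whether the number $3$ in $(*)$ can be lowered.

## 6. Transposition: the Theories of Behaviours and of Linear Subspaces

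Let $R$ be coherent and $E$ complete, for instance as in Theorem 5.1.

Matrix transposition extends to a contravariant involution $(-)^T$ of $\mathbb{LS}_R$ that exchanges $e$ and $z$. Indeed, it exchanges (L1) with (L2) and (L3) with (L4), and it fixes (L5). Write $E^T$ for the set of transposed axioms

$$\langle\ \mid x+A^Ty\rangle_y=\langle\ \mid B^Tx\rangle .$$

Each says that the compatibility conditions $B^Tx=0$ are necessary and sufficient for solving $A^Ty=-x$.

Fix an injective cogenerator $U$ of the category of $R$-modules. A *behaviour* $n\to m$ is a relation $\{(x,y)\in U^n\times U^m:Px=Qy\}$, where $P$ and $Q$ are matrices over $R$.

**Theorem 6.1.** *Behaviours form a sub-PROP $\mathbb{BH}_U$ of $\mathsf{Rel}_U$, and $[\![-]\!]_U$ induces an isomorphism $\mathbb{LS}_R/E^T\cong\mathbb{BH}_U$.*

*Proof.* The axioms $E^T$ hold on $U$ because $\operatorname{Hom}(-,U)$ is exact. The behaviour given by $P$ and $Q$ is denoted by $\langle y\mid Px-Qy\rangle_y$.

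Let $c:n\to m$ be a circuit. Since $E$ is complete, $\widehat{c^T}=\mathsf{Im}(B)$ in $\mathbb{LS}_R/E$ for some $B$. Transposing this equation and evaluating on $U$ gives

$$\{(y,x):(x,-y)\in[\![c]\!]_U\}=\{v\in U^{m+n}:B^Tv=0\}=\operatorname{Hom}(\operatorname{coker}B,U).$$

So $[\![c]\!]_U$ is a behaviour. As $U$ is a cogenerator, this subset of $U^{m+n}$ determines $\operatorname{im}B$. By Lemmas 3.4 and 3.5 it determines $c^T$ in $\mathbb{LS}_R/E$, and hence $c$ in $\mathbb{LS}_R/E^T$. ∎

**Theorem 6.2.** *If $R$ is also a domain, with field of fractions $\mathsf k$, then the quotient of $\mathbb{LS}_R$ by both $E$ and $E^T$ is isomorphic to $\mathbb{SV}_{\mathsf k}$. Thus* (Sq) *is a pushout of PROPs.*

*Proof.* The module $\mathsf k$ is flat and injective, so it satisfies both sets of axioms. Clearing denominators shows that the resulting morphism to $\mathbb{SV}_{\mathsf k}$ is full.

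For $l\ne0$, the equation $l\,;z=z$ is valid on $R$, so it follows from $E$. Hence $e\,;l=e$ follows from $E^T$.

Suppose that $B$ and $B'$ have the same column span over $\mathsf k$. Choose $l\ne0$ with $\operatorname{im}(lB')\subseteq\operatorname{im}B$. Using $e\,;l=e$ and Lemma 3.4,
$$\mathsf{Im}([B\ B'])=\mathsf{Im}([B\ \ lB'])=\mathsf{Im}(B).$$
By symmetry, $\mathsf{Im}(B)=\mathsf{Im}(B')$. Every $\widehat c$ is an image, so Lemma 3.5 gives faithfulness.

Finally, the pushout of two quotients of a PROP is the quotient by both sets of equations. ∎

**Remark 6.3.** The mirror image of a generator $g$ of $\mathbb{HA}_R$ can be defined as $g^\star=\langle y\mid x-gy\rangle_y$. Over a domain, all axioms of $\mathbb{IH}_R$ in [4], including the Frobenius laws, are valid on $R$ except for $l^\star;l=\mathrm{id}_1$. They are therefore derivable from $E$.

The remaining axiom implies $e\,;l=e$, since $e\,;l^\star=e$ is valid on $R$. This is the only consequence of $E^T$ used above. So, for a PID, $\mathbb{IH}_R$ is the quotient of our theory by that one scheme.

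## 7. Examples: Modular Arithmetic and Multidimensional Systems

**Relations over $\mathbb Z/n$.** For each prime $p$ dividing $n$, multiplication by $n/p$ and by $p$ form an exact pair with cokernel $\mathbb Z/p$. Every finitely generated module has a finite filtration by these cokernels, so (F) and (G) hold. Thus $\mathbb{LR}_{\mathbb Z/n}$ has a finite presentation, obtained by adding to $\mathbb{LS}_{\mathbb Z/n}$ the equation
$$\langle v\mid pv\rangle_v=e\,;(n/p)$$
for each such $p$.

**Shifts and partial derivatives.** Let $F$ be a field and $R=F[s_1^{\pm1},\dots,s_d^{\pm1}]$. The module of signals $F^{\mathbb Z^d}\cong\operatorname{Hom}_F(R,F)$ is an injective cogenerator. So is $C^\infty(\mathbb R^d,\mathbb C)$ over $\mathbb C[\partial_1,\dots,\partial_d]$, by work of Ehrenpreis, Malgrange, Palamodov and Oberst [15].

Both rings are regular. Theorems 5.1 and 6.1 therefore axiomatise the interconnection of such systems, with the same schemes for every $d$. The discrete case $d=1$ is the PROP studied in [10].

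For an instance of the scheme, take four of the variables $p,q,r,s$ of a polynomial ring, and put $f=rp+sq$. Let

$$A=\begin{pmatrix}p^2&q^2&f\end{pmatrix},\qquad
B=\begin{pmatrix}q^2&f&0&rq&r^2\\-p^2&0&f&sp&-s^2\\0&-p^2&-q^2&-pq&sq-rp\end{pmatrix}.$$

Expanding in the basis $1,p,q,pq$ shows that the annihilator of $f$ modulo $(p^2,q^2)$ is generated by $pq$ and $rp-sq$. It follows that $(B,A)$ is an exact pair. Reading the variables as partial derivatives, the transposed axiom says that the system
$$p^2y=g_1,\qquad q^2y=g_2,\qquad fy=g_3$$
has a smooth solution exactly when the five conditions $B^Tg=0$ hold. Every valid equation between circuits of constant-coefficient differential operators, in any number of variables, follows in $\mathbb{LS}_R$ from statements of this size.

## Appendix A. Derived Laws of $\mathbb{LS}_R$

*Proof of Lemma 3.3.* Place the variable or constraint concerned last. In cases (D1), (D2) and (D5), the matrix of the system has the form $X'\oplus\varepsilon$, $X'\oplus\eta$ and $X'\oplus\mathrm{id}_1$ respectively. The last factor is removed by (L1), (L2) and (L5).

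Operation (D3) precomposes the matrix with $S(v,y_i)=(v,\ell(v)+y_i)$, where $v$ lists all the other variables. Let $\Gamma(v)=(v,\ell(v))$, so that $S=(\Gamma\oplus\mathrm{id}_1)\,;(\mathrm{id}\oplus\mu)$. By (L3),

$$(\mathrm{id}\oplus e)\,;S=\Gamma\,;\big(\mathrm{id}\oplus((\mathrm{id}_1\oplus e)\,;\mu)\big)=\Gamma\,;\big(\mathrm{id}\oplus(\varepsilon\,;e)\big)=\mathrm{id}\oplus e.$$

Operation (D4) postcomposes the matrix with $T(v,w_j)=(v+Kw_j,w_j)$. Here $v$ lists the outputs and the other constraints, and $K$ is a column. We have $T=(\mathrm{id}\oplus\Delta)\,;([I\ K]\oplus\mathrm{id}_1)$. By (L4),

$$T\,;(\mathrm{id}\oplus z)=\big(\mathrm{id}\oplus(\Delta\,;(\mathrm{id}_1\oplus z))\big)\,;[I\ K]=\big(\mathrm{id}\oplus(z\,;\eta)\big)\,;[I\ K]=\mathrm{id}\oplus z.$$

So neither operation changes the circuit. ∎

## Appendix B. Basic Elements

The following is the form of the Eisenbud–Evans argument [8] used in Lemma 5.3.

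**Lemma B.1.** *Let $R$ be a Noetherian domain and $\pi:R^n\to Z$ a surjection. Suppose that $Z$ has rank greater than $k$ and is free at all primes of height at most $k$. Then some member $u$ of a basis of $R^n$ satisfies $\pi(u)\notin\mathfrak pZ_{\mathfrak p}$ for all these primes.*

*Proof.* For a part $u_1,\dots,u_t$ of a basis, let $\delta(\mathfrak p)$ be the dimension of the span of its image in $Z_{\mathfrak p}/\mathfrak pZ_{\mathfrak p}$. Call the list *adequate* if

$$\delta(\mathfrak p)\ge\min(t,\ k+1-\operatorname{ht}\mathfrak p)\qquad\text{whenever }\operatorname{ht}\mathfrak p\le k.$$

A whole basis is adequate, and an adequate list of length one proves the lemma. So it suffices to shorten an adequate list with $t\ge2$.

Call a prime $\mathfrak p$ of height at most $k$ *critical* if $\delta(\mathfrak p)=k+1-\operatorname{ht}\mathfrak p<t$. On the open set where $Z$ is locally free, each set $\{\delta\le j\}$ is closed. By adequacy, a critical prime is a minimal element of this set for $j=\delta(\mathfrak p)$. So there are finitely many critical primes. List them as $\mathfrak p_1,\dots,\mathfrak p_s$ in order of nonincreasing height.

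We add multiples of $u_t$ to $u_1,\dots,u_{t-1}$, which leaves $\delta$ unchanged. The aim is that these $t-1$ elements span a space of dimension $\delta(\mathfrak p_j)$ at every $\mathfrak p_j$.

Suppose this holds at $\mathfrak p_1,\dots,\mathfrak p_{j-1}$ and fails at $\mathfrak p_j$. Since $\delta(\mathfrak p_j)<t$, the images of $u_1,\dots,u_{t-1}$ at $\mathfrak p_j$ are dependent. Say the image of $u_i$ is a combination of the others. The image of $u_t$ lies outside their span. Choose $r\in(\mathfrak p_1\cap\dots\cap\mathfrak p_{j-1})\setminus\mathfrak p_j$, which is possible by the ordering, and replace $u_i$ by $u_i+ru_t$. This achieves the aim at $\mathfrak p_j$ and changes nothing at the earlier primes.

Now discard $u_t$. The dimension is unchanged at critical primes. At any other prime of height at most $k$ it drops by at most one, and there we had $\delta(\mathfrak p)=t$ or $\delta(\mathfrak p)>k+1-\operatorname{ht}\mathfrak p$. So the shorter list is adequate. ∎
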